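\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{ConditionC}{Condition C.\!}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Pn}{\mathrm{P}_n}
\numberwithin{equation}{section}

\begin{document}
\title[Intersection Bounds: A Short Proof]{Intersection Bounds: A Short Proof of the Inference Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of the main theorem of Chernozhukov, Lee, and Rosen (2013) on the coverage, estimation risk, and power of precision-corrected estimators of intersection bounds. The hypotheses and the procedure are unchanged, and one argument covers both analytical and simulated critical values. The selected critical value is compared directly with a quantile of a non-centered Gaussian maximum, so there is no need to localize the statistic. The only lemma is an anti-concentration inequality, proved by estimating one expectation in two ways. The factor $4$ in the risk and power statements improves to $2$.

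\medskip
\noindent\textsc{Key words.} Intersection bounds, moment inequalities, adaptive inequality selection, anti-concentration.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the theory of inference on an intersection bound
\[
\theta_0=\inf_{v\in\V}\theta(v),
\]
where the bounding function $\theta(\cdot)$ is estimated by $\widehat\theta(\cdot)$ with standard error $s(\cdot)$. Chernozhukov, Lee, and Rosen (2013), henceforth CLR, proposed the upper confidence limit $\inf_v[\widehat\theta(v)+k\,s(v)]$, with $k$ computed from a data-dependent set of nearly binding inequalities. Their main result says that, whenever the standardized estimator admits a Gaussian strong approximation,
\begin{itemize}
\item[(i)] this limit has the nominal asymptotic level,
\item[(ii)] it approaches $\theta_0$ at an explicit rate, and
\item[(iii)] the associated test detects all more distant alternatives.
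\end{itemize}
This is their Theorem 1 for analytical critical values and their Theorem 2 for simulated ones. Both are proved below under the original Conditions C.1--C.4.

The proof in CLR, the only one I know at this generality, rests on four lemmas. Their Lemma 1 localizes the statistic to a non-random set $V_n$, defined through a Gaussian quantile at an auxiliary level $\gamma_n'$. Their Lemma 2 chooses $\gamma_n'$ and places the selected set between $V_n$ and a larger set. A third lemma compares conditional quantiles. The fourth is an anti-concentration inequality, quoted from work later published as Chernozhukov, Chetverikov, and Kato (2014, 2015). It is derived there from a formula for the density of a finite Gaussian maximum, Mills' inequality, Gaussian concentration, and a passage to the limit.

Two observations remove most of this. First, coverage is decided by the maximum of the noise minus the true gap $\theta(v)-\theta_0$, and a union bound compares $k$ with a quantile of that maximum. The set $V_n$, the level $\gamma_n'$, the localization lemma, and the containment of $V_n$ in the selected set are then unnecessary. Second, the required anti-concentration follows from adding a small multiple of an independent copy to the process. That step uses no densities, no discretization, and no concentration inequality. No result from the literature is invoked anywhere in the proof.

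Both observations have precedents. Comparing a critical value with the quantile at the true means, on the event that a first-stage confidence region covers them, is the device of Berger and Boos (1994) and, for moment inequalities, of Romano, Shaikh, and Wolf (2014). They use it to construct their own tests; here it is used to analyze the CLR procedure. Chernozhukov, Chetverikov, and Kato (2019) and Zrnic and Fithian (2022) study related selection rules and, like CLR, argue through a non-random set contained in the selected one.

The inequality in Lemma \ref{lem:anti} is not new. It is a dimension-free form of Nazarov's inequality, whose geometric proof is written out in Chernozhukov, Chetverikov, and Kato (2017). Non-centered bounds in terms of the expected supremum appear in Cattaneo, Masini, and Underwood (2026, Lemma C.10) and in Chernozhukov, Chetverikov, Kato, and Koike (2026). I have not seen the proof given here elsewhere, though I have not compared it with the proofs in those two preprints. It draws on two known ideas. One is to control the mass near a boundary by adding noise, as in Kane (2009) and Aronow and Lopatto (2026). The other is to bound the curvature of a Gaussian-smoothed maximum by the expected maximum, as in Abernethy, Lee, Sinha, and Tewari (2014).

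\subsection*{Plan of the Paper}
Section \ref{sec:overview} explains the argument in the exactly Gaussian model. Section \ref{sec:theory} states the conditions and the results, and Section \ref{sec:conclusion} concludes. The proofs are in Appendix \ref{sec:proofs}.

\subsection*{Notation}
Write $y_+=\max\{y,0\}$ and $\|f\|=\sup_{\V}|f|$. Maxima, minima, and inequalities between functions refer to all of $\V$ unless another set is indicated. The $q$-quantile of $X$ is $Q_q(X)=\inf\{x:\P(X\le x)\ge q\}$, and $\phi$ and $\Phi$ are the standard normal density and distribution function. Put $\ell_n=\log n$ and $\ell\ell_n=\log\ell_n$. The data are $\D_n$, and wp $\to1$ means with probability tending to one. As the definition of the procedure presupposes, suprema are measurable and probabilities given $\D_n$ refer to a regular conditional law.

\section{A Motivating Example and Informal Overview of the Proof}\label{sec:overview}

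Suppose that $s=1$ and $\widehat\theta=\theta-Z$, where $Z$ is a centered Gaussian process with unit variances and known law. Let $K$ be the $(1-\alpha)$-quantile of $\max Z$, for a small $\alpha$. The procedure retains the set $\widehat V=\{\widehat\theta\le\min\widehat\theta+3K\}$. It then takes $k\ge0$ to be the $p$-quantile of the maximum over $\widehat V$ of a fresh copy of $Z$.

With $\Delta=\theta-\theta_0\ge0$, the limit $\min\widehat\theta+k$ covers $\theta_0$ exactly when
\[
\max(Z-\Delta)\le k .
\]
With probability at least $1-2\alpha$ we have $\|Z\|\le K$, and then every discarded point has $\Delta>K$. Fix such a sample. With probability at least $p-\alpha$, a fresh copy of $Z$ is at most $k$ on $\widehat V$ and at most $K$ everywhere, and hence at most $\Delta+k$ everywhere. Therefore
\[
k\ge Q_{p-\alpha}\big(\max(Z-\Delta)\big).
\]
The right side is not random, so coverage is at least $p-3\alpha$.

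In the general case each of these comparisons is off by a small approximation error. Anti-concentration shows that such errors cost little probability.

\section{Inference Theory under General Conditions}\label{sec:theory}

\subsection{Framework}
The following are the conditions of CLR. The model and its law $\Pn$ may change with $n$.

\begin{ConditionC}[Setting]
The set $\V$ is a non-empty compact subset, possibly depending on $n$, of a fixed bounded set in $\mathbb R^d$. The functions $\theta_n$ and $\sigma_n>0$ on $\V$ are non-random and continuous. Their estimators $\widehat\theta_n$ and $s_n$ have a.s.\ continuous paths.
\end{ConditionC}

Put $\theta_{n0}=\min\theta_n$, $\bar\sigma_n=\|\sigma_n\|$, and $Z_n=(\theta_n-\widehat\theta_n)/\sigma_n$.

\begin{ConditionC}[Strong Approximation]
There are positive numbers $\delta_n=o(1/\bar a_n)$, with $\bar a_n$ as in C.3, for which the following hold.
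(a) Some centered Gaussian process $Z_n^*$ with unit variances and a.s.\ continuous paths satisfies $\|Z_n-Z_n^*\|=o_{\Pn}(\delta_n)$.
(b) Given $\D_n$, the simulation process $Z_n^\star$ is centered Gaussian with unit variances. For a copy $\bar Z_n^*$ of $Z_n^*$ independent of $\D_n$, and some $\delta_n'=o(\delta_n)$,
\[
\Pn\big(\|Z_n^\star-\bar Z_n^*\|>\delta_n'\mid\D_n\big)=o_{\Pn}(1/\ell_n).
\]
\end{ConditionC}

\begin{ConditionC}[Concentration]
For large $n$, each non-empty compact $\sV\subseteq\V$ is assigned a number $a_n(\sV)\ge1$, weakly increasing in $\sV$, such that for all $x$
\[
\Pn\Big(a_n(\sV)\big(\max_{\sV}Z_n^*-a_n(\sV)\big)\ge x\Big)\le\P(\mathcal E\ge x).
\]
Here $\mathcal E$ has a continuous distribution function, and $\P(\mathcal E>x)\le e^{-x/\eta}$ for a constant $\eta>0$. Write $\bar a_n=a_n(\V)$.
\end{ConditionC}

\begin{ConditionC}[Uniform Consistency]
(a) $\bar a_n\bar\sigma_n\to0$, and (b) $\|s_n/\sigma_n-1\|=o_{\Pn}\big(\delta_n/(\bar a_n+\ell\ell_n)\big)$.
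\end{ConditionC}

\subsection{The Procedure}

\begin{definition}[Critical Values]
For non-empty compact $\sV\subseteq\V$ and $q\in(0,1)$, the analytical and the simulated critical values are, respectively,
\[
k_{n,\sV}(q)=a_n(\sV)+\frac{Q_q(\mathcal E)}{a_n(\sV)}
\qquad\text{and}\qquad
k_{n,\sV}(q)=Q_q\Big(\sup_{\sV}Z_n^\star\Bigm|\D_n\Big).
\]
As in CLR, the analytical value is required to be weakly increasing in $\sV$ for fixed $q$ and large $n$. The simulated value is so automatically.
\end{definition}

\begin{definition}[Selector and Estimator]
With $\gamma_n=1-0.1/\ell_n$ and $K_n=k_{n,\V}(\gamma_n)$, let
\begin{align*}
\widehat V_n&=\big\{v\in\V:\ \widehat\theta_n(v)\le\min(\widehat\theta_n+K_ns_n)+2K_ns_n(v)\big\},\\
\widehat\theta_{n0}(p)&=\min\big(\widehat\theta_n+k_{n,\widehat V_n}(p)\,s_n\big).
\end{align*}
A value $\theta_{na}$ is rejected if $\theta_{na}>\widehat\theta_{n0}(p)$.
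\end{definition}

\subsection{The Main Result}
The rate is expressed through the same non-random set as in CLR:
\[
\overline V_n=\{v\in\V:\theta_n(v)\le\theta_{n0}+\bar\kappa_n\bar\sigma_n\},
\qquad
\bar\kappa_n=7(\bar a_n+\eta\,\ell\ell_n/\bar a_n).
\]

\begin{theorem}[\textbf{Level, Risk, and Power under C.1--C.4}]\label{thm:main}
Assume C.1--C.4, fix $p\in[1/2,1)$, and use either kind of critical value.

\noindent 1. (Level) $\Pn\{\theta_{n0}\le\widehat\theta_{n0}(p)\}\ge p-o(1)$.

\noindent 2. (Risk) With probability tending to one,
\[
|\widehat\theta_{n0}(p)-\theta_{n0}|\le
2\bar\sigma_n\Big(a_n(\overline V_n)+\frac{O_{\Pn}(1)}{a_n(\overline V_n)}\Big)
=O_{\Pn}(\bar\sigma_n\bar a_n).
\]

\noindent 3. (Power) If $\mu_n\to\infty$ in probability and
\[
\theta_{na}\ge\theta_{n0}+2\bar\sigma_n\Big(a_n(\overline V_n)+\frac{\mu_n}{a_n(\overline V_n)}\Big),
\]
then $\theta_{na}$ is rejected wp $\to1$.
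\end{theorem}

Theorems 1 and 2 of CLR are the weaker statements with $4$ in place of $2$. The case $p=1/2$ of Part 1 is half-median-unbiasedness.

\subsection{Exact Size of the Simulation Construction}
The same estimates give the sharpness statement of CLR's Theorem 3. Let $V_0=\{\theta_n=\theta_{n0}\}$. Their Condition V asks for $c_n,\rho_n>0$ and a fixed $b>0$ such that
\[
\theta_n(v)-\theta_{n0}\ge\min\big\{(c_n\operatorname{dist}(v,V_0))^{\rho_n},\,b\big\}\quad\text{for all }v\in\V .
\]
With $r_n=2(\bar\kappa_n\bar\sigma_n)^{1/\rho_n}/c_n$, their Condition S amounts to
\[
\omega_n:=\sup_{|v-v'|\le r_n}|Z_n^*(v)-Z_n^*(v')|=o_{\Pn}(1/\bar a_n).
\]

\begin{corollary}[\textbf{Exact Size}]\label{cor:sharp}
Assume C.1--C.4, V, S, and $\bar\kappa_n\bar\sigma_n\to0$, and use simulated critical values. Then the coverage probability in Theorem \ref{thm:main} tends to $p$, and Parts 2 and 3 hold with $V_0$ in place of $\overline V_n$.
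\end{corollary}

\begin{remark}
CLR assume $\bar\kappa_n\bar\sigma_n\to0$ in the second part of their Lemma 2, on which their Theorem 3 relies, but do not repeat it in that theorem. It cannot be dropped. Take $\V=\{0,1\}$, $\theta_n(v)=v$, independent normal errors, exact quantiles, and $s_n=\sigma_n=K_n^{-1/2}$. Then C.1--C.4 hold, and so do V and S with $\rho_n=b=1$ and $c_n$ large enough that $r_n<1$. Yet $\widehat V_n=\V$ wp $\to1$, and coverage tends to $\sqrt p$. Theorem \ref{thm:main} needs no such assumption.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The validity of adaptive inequality selection comes down to one confidence band, one union bound, and an elementary anti-concentration inequality. Since the conditions are those of CLR, their verification of C.1--C.4 for parametric, series, and kernel estimators applies as it stands.

\appendix

\section{Proofs for Section \ref{sec:theory}}\label{sec:proofs}

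\subsection{An Auxiliary Lemma}

\begin{lemma}[\textbf{Anti-Concentration}]\label{lem:anti}
Let $X$ be a centered Gaussian process with unit variances and a.s.\ continuous paths on a non-empty compact set $\V\subset\mathbb R^d$. Let $m$ be a non-random continuous function on $\V$, and let $S=\max(X-m)$. Then for all $x\in\mathbb R$ and $t>0$,
\[
\P(|S-x|\le t)\le 7t\,E\|X\|.
\]
\end{lemma}

\begin{proof}
We may assume $E\|X\|<\infty$ and, absorbing $x$ into $m$, that $x=0$. The functional $\Psi(f)=(\max(f-m))_+$ is $1$-Lipschitz for $\|\cdot\|$. Let $X'$ be an independent copy of $X$. Since $X+tX'$ has the law of $\sqrt{1+t^2}\,X$,
\begin{equation}\label{eq:up}
E\Psi(X+tX')-E\Psi(X)\le\big(\sqrt{1+t^2}-1\big)E\|X\|\le\tfrac12t^2E\|X\|.
\end{equation}
Now fix a path of $X$ and a point $v$ at which $X-m$ is maximal. Then $\Psi(X+tX')\ge(S+t\xi)_+$, where $\xi=X'(v)$ is standard normal. Writing $E'$ for integration over $X'$ alone,
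\begin{equation}\label{eq:down}
\begin{aligned}
E'\Psi(X+tX')-\Psi(X)&\ge E'(S+t\xi)_+-S_+\\
&=E'(t\xi-|S|)_+\ \ge\ \tfrac{t}{14}\,1\{|S|\le t\}.
\end{aligned}
\end{equation}
The equality is trivial for $S\le0$. For $S>0$ it follows from $y_+=y+(-y)_+$ and the symmetry of $\xi$. The last step uses $E(\xi-1)_+=\phi(1)-\Phi(-1)=0.083\ldots>1/14$. Average \eqref{eq:down} over $X$ and compare with \eqref{eq:up}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (Both Constructions)}
Drop the index $n$, and put
\[
\alpha=1-\gamma,\qquad k=k_{\widehat V}(p),\qquad \Delta=\theta-\theta_0 .
\]
Throughout, $n$ is large; in particular $p\le\gamma$, $2\alpha<p$, $\bar a\delta\le1$, and $\bar\kappa\ge7$. Let $H_{\sV}$ be the distribution function of $\max_{\sV}Z^*$, and $F_m$ that of $\max(Z^*-m)$. These are non-random functions, into which random sets and arguments will be substituted.

By C.3 applied to $Z^*$ and $-Z^*$, the variable
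\begin{equation}\label{eq:R}
R_{\sV}=a(\sV)\big(\max_{\sV}|Z^*|-a(\sV)\big)_+\quad\text{satisfies}\quad ER_{\sV}\le2\eta .
\end{equation}
In particular $\varepsilon:=14\,\delta\,E\|Z^*\|\le14\,\delta(\bar a+2\eta)\to0$.

Let $G$ be the event on which
\[
\|Z-Z^*\|\le\delta,\qquad
\bar\kappa\,\|s/\sigma-1\|\le\delta,\qquad
\P\big(\|Z^\star-\bar Z^*\|>\delta\mid\D\big)\le\alpha/2 .
\]
Since $\bar\kappa=O(\bar a+\ell\ell)$, C.2 and C.4(b) give $\P(G)\to1$. On $G$ we have $6/7\le s/\sigma\le8/7$, and $|ts/\sigma-t|\le\delta$ for all $t\in[0,\bar\kappa]$.

\medskip
\noindent\textbf{Step 1.} (Critical Values) On $G$, for every non-empty compact $\sV\subseteq\V$ and every $q\in[1/2,\gamma]$,
\begin{equation}\label{eq:cv}
H_{\sV}\big(k_{\sV}(q)+\delta\big)\ge q-\frac\alpha2,
\qquad
0\le k_{\sV}(q)\le a(\sV)+\frac{\eta\log\frac{2}{1-q}}{a(\sV)}+\delta .
\end{equation}
For analytical values, C.3 gives $H_{\sV}(k_{\sV}(q))\ge q$ and $Q_q(\mathcal E)\le\eta\log\frac1{1-q}$. For simulated values, the conditional distribution function $H_{\sV}^\star$ of $\sup_{\sV}Z^\star$ satisfies, on $G$,
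\begin{equation}\label{eq:sim}
H_{\sV}(x-\delta)-\alpha/2\le H_{\sV}^\star(x)\le H_{\sV}(x+\delta)+\alpha/2 .
\end{equation}
The right inequality at $x=k_{\sV}(q)$ gives the first claim. When $x$ is the claimed upper bound, C.3 makes the left side at least $1-(1-q)/2-\alpha/2\ge q$, so $k_{\sV}(q)\le x$. In both cases $k_{\sV}(q)\ge0$, because $H_{\sV}\le\Phi$, $H^\star_{\sV}\le\Phi$, and $q\ge1/2$.

On $G$ the set $\widehat V$ is compact and contains the minimizers of $\widehat\theta+Ks$. Monotonicity of the critical values, \eqref{eq:cv}, and $\ell\ell\to\infty$ give
\begin{equation}\label{eq:K}
0\le k\le K\le\bar a+\frac{\eta\,\ell\ell+\eta\log20+1}{\bar a}\le\frac{\bar\kappa}6 .
\end{equation}

\medskip
\noindent\textbf{Step 2.} (Random Thresholds) Fix a non-random continuous $m$, a number $q\in(0,1)$, and a sign $\pm$. Suppose that on an event $A\subseteq G$ a random variable $t$ satisfies $0\le t\le\bar\kappa$ and $F_m(t+2\delta)\ge q$. Then
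\begin{equation}\label{eq:transfer}
\P\big(A\cap\{\pm(\theta-\widehat\theta)>m\sigma+ts\text{ somewhere}\}\big)\le1-q+\varepsilon .
\end{equation}
Indeed, $S=\max(\pm Z^*-m)$ has distribution function $F_m$. On the event in \eqref{eq:transfer}, division by $\sigma$ gives $S>t-2\delta\ge Q_q(S)-4\delta$. Now $S$ exceeds $Q_q(S)$ with probability at most $1-q$. By Lemma \ref{lem:anti}, it lies in $[Q_q(S)-4\delta,\,Q_q(S)]$ with probability at most $\varepsilon$.

\medskip
\noindent\textbf{Step 3.} (Selection) Let $B=G\cap\{|\widehat\theta-\theta|\le Ks\}$. By \eqref{eq:cv} and \eqref{eq:K}, Step 2 applies for both signs with $A=G$, $m=0$, $t=K$, and $q=1-3\alpha/2$. Hence $\P(G\setminus B)\le3\alpha+2\varepsilon$, and $\P(B)\to1$.

On $B$ we have $\theta_0\le\min(\widehat\theta+Ks)\le\theta_0+2K\|s\|$. The definition of $\widehat V$ and \eqref{eq:K} then give
\begin{equation}\label{eq:select}
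\Delta>Ks\ \text{ off }\widehat V,
\qquad
\Delta\le5K\|s\|\le\bar\kappa\bar\sigma\ \text{ on }\widehat V .
\end{equation}
The second statement says that $\widehat V\subseteq\overline V$.

\medskip
\noindent\textbf{Step 4.} (Level) Take $m=\Delta/\sigma\ge0$, and fix an outcome in $B$. By \eqref{eq:select}, $m>K-\delta$ off $\widehat V$. Since $k\ge0$, any function $f$ with $f\le k+\delta$ on $\widehat V$ and $f\le K+\delta$ on $\V$ satisfies $f-m\le k+2\delta$ on $\V$. Let $f$ be drawn from the law of $Z^*$, with $\widehat V$, $k$, and $K$ held fixed. The union bound and \eqref{eq:cv} yield
\[
F_m(k+2\delta)\ge H_{\widehat V}(k+\delta)+H_{\V}(K+\delta)-1\ge p-2\alpha .
\]
Moreover, $\widehat\theta_0(p)<\theta_0$ holds exactly when $\theta-\widehat\theta>m\sigma+ks$ somewhere. Step 2 with $A=B$ and $t=k$ therefore gives
\[
\P\big(\widehat\theta_0(p)<\theta_0\big)\le1-p+2\alpha+\varepsilon+\P(B^c)=1-p+o(1).
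\]
This is Part 1.

\medskip
\noindent\textbf{Step 5.} (Risk and Power) Work on $B$, and let $M=\max_{\overline V}|Z^*|$. Then $|\widehat\theta-\theta|\le\bar\sigma(M+\delta)$ on $\overline V$. Off $\overline V$, \eqref{eq:select} gives $\widehat\theta\ge\theta-Ks>\theta_0$. Hence $\widehat\theta_0(p)\ge\theta_0-\bar\sigma(M+\delta)$. For an upper bound, evaluate $\widehat\theta+ks$ at a minimizer of $\theta$, which lies in $\overline V$. Together these give
\begin{equation}\label{eq:risk}
|\widehat\theta_0(p)-\theta_0|\le\bar\sigma\,(M+k+2\delta).
\end{equation}
Write $a=a(\overline V)$, so that $\delta\le1/a$. Bound $M$ by \eqref{eq:R}, and bound $k\le k_{\overline V}(p)$ by \eqref{eq:cv}:
\[
|\widehat\theta_0(p)-\theta_0|\le
\bar\sigma\bigg(2a+\frac{R_{\overline V}+\eta\log\frac2{1-p}+3}{a}\bigg).
\]
The numerator is $O_{\P}(1)$ and $1\le a\le\bar a$, which proves Part 2. The numerator is less than $2\mu_n$ wp $\to1$, which proves Part 3. \qed

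\subsection{Proof of Corollary \ref{cor:sharp} (Exact Size)}
Once $\bar\kappa\bar\sigma<b$, Condition V puts every point of $\overline V$ within distance $r$ of $V_0$. By Condition S we may enlarge $\delta$, keeping $\bar a\delta\to0$, so that $\beta:=\P(\omega>\delta)\to0$. This preserves C.2 and C.4 and does not change the procedure.

Let $x$ be the $(p+\beta+\alpha/2)$-quantile of $\max_{V_0}Z^*$. On $B$, \eqref{eq:sim} and $\widehat V\subseteq\overline V$ give
\[
H^\star_{\widehat V}(x+2\delta)\ge H_{\overline V}(x+\delta)-\alpha/2\ge H_{V_0}(x)-\beta-\alpha/2\ge p,
\]
so $k\le x+2\delta$. On $B$, coverage forces $\max_{V_0}Z^*\le k+2\delta\le x+4\delta$. By Lemma \ref{lem:anti} on $V_0$, the coverage probability is thus at most $p+\beta+\alpha/2+\varepsilon+\P(B^c)$. With Part 1 of Theorem \ref{thm:main}, it tends to $p$.

Finally, C.3 gives $x\le a(V_0)+O(1)/a(V_0)$, and wp $\to1$ we have $M\le a(V_0)+R_{V_0}/a(V_0)+\delta$. Substituting in \eqref{eq:risk} gives the risk and power statements. \qed

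\end{document}
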